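\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{problem}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fq}{\mathfrak q}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Finite $3$-Class Field Towers with Four Ramified Primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how many ramified primes are needed to force a cyclic cubic field to have an infinite Hilbert $3$-class field tower. Five are known to suffice, and we prove that four do not. An explicit condition on the cubic residue symbols of the four primes implies that the tower stops at its second step, in a field of degree $3^{10}$ over $\Q$. The condition is satisfied by infinitely many conductors, one of which is $7\cdot13\cdot31\cdot61$.

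The proof needs no machine computation. The quadratic relations of the Galois group are put into a normal form that defines a free Lie algebra over $\F_9$. Each inertia generator then gives its own formula for the cube of a commutator, and comparing the four formulas annihilates the whole of degree four.
\end{abstract}

\maketitle

%------------------------------------------------------------------
\section{Introduction}

A cyclic field of prime degree $p$ has an infinite $p$-class field tower once enough primes ramify in it. This has been known since Golod and Shafarevich \cite{GS}, but their inequality and its refinements give only upper bounds for the number of primes required. To show that such a bound is optimal, one has to produce a tower just below it and prove that this tower stops. The purpose of this article is to do so for $p=3$.

The problem is set out in \S\ref{intro:problem}, the invariant that solves it is defined in \S\ref{intro:link}, and the results are stated in \S\ref{intro:results}. The proofs occupy \S\ref{sec:group}--\S\ref{sec:arith}, with the known upper bound reproved in Appendix~\ref{app}.

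\subsection{The Ramification Threshold}\label{intro:problem}
Let $K$ be a cyclic cubic field in which $t$ primes ramify. Its $3$-class field tower is the chain
\[
K=K^0\subseteq K^1\subseteq K^2\subseteq\cdots,
\]
where $K^{n+1}$ is the maximal unramified abelian $3$-extension of $K^n$. Write $K^\infty$ for the union. The tower is \emph{finite} if $[K^\infty:K]<\infty$.

\begin{problem}\label{problem}
Find the least $t_0$ such that every cyclic cubic field with $t\geq t_0$ has an infinite $3$-class field tower.
\end{problem}

By genus theory the $3$-class group $\Cl_3(K)$ has rank at least $t-1$. The Golod--Shafarevich theorem, in the form given in \cite{Roquette}, applies when this rank is at least six, so $t_0\leq7$. Taking the action of $\Gal(K/\Q)$ into account improves this to $t_0\leq5$; see Maire \cite{Maire}. In the other direction there are finite towers with $t=3$, even when $\Cl_3(K)$ has rank three \cite{AM}. What remains is $t=4$. Infinite towers do occur there (see \ref{rem:infinite}), and as far as we know no finite one has been found.

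The case $t=4$ is the cubic counterpart of the question raised by Martinet \cite{Martinet} for imaginary quadratic fields with five ramified primes. That question has been studied through R\'edei matrices \cite{Wang}, and Boston and Wang \cite{BoW} gave computational evidence that the tower of $\Q(\sqrt{-5460})$ is finite.

\subsection{Linking Matrices}\label{intro:link}
Let $S=\{q_1,\dots,q_4\}$ consist of four primes congruent to $1$ modulo $3$, and choose a primitive root $g_j$ modulo $q_j$. For $i\neq j$ write $q_i\equiv g_j^{\,n_{ij}} \pmod{q_j}$, and let $\ell_{ij}\in\F_3$ be the class of $n_{ij}$. The array $\ell=(\ell_{ij})$, whose diagonal is left empty, is the \emph{linking matrix} of $S$.

For $i<j$, let $m_{ij}$ be the $2\times2$ minor of $\ell$ formed from rows $i,j$ and the two columns other than $i,j$, taken in increasing order. Set
\begin{equation}\label{eq:Delta}
\begin{gathered}
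a=m_{12}m_{34},\qquad b=m_{13}m_{24},\qquad c=m_{14}m_{23},\\
\Delta=a^2+b^2+c^2-2ab-2bc-2ca\ \in\F_3 .
\end{gathered}
\end{equation}
Then $\Delta=-1$ exactly when $a,b,c$ are nonzero and not all equal.

Call two linking matrices \emph{equivalent} if they differ by changing the signs of rows and columns, and by renumbering the indices. The equivalence class of $\ell$ depends only on $S$, and $\Delta$ depends only on this class. One class will behave differently from the others.

\begin{defin}
A linking matrix is \emph{pentagonal} if it is equivalent to
\begin{equation}\label{eq:pentagon}
\begin{pmatrix}
\cdot&0&1&1\\
1&\cdot&1&0\\
0&1&\cdot&1\\
1&1&0&\cdot
\end{pmatrix}.
\end{equation}
\end{defin}
The name is explained by the fifth roots of unity that appear in \ref{lem:conic}.

\subsection{Main Results}\label{intro:results}
There are eight cyclic cubic fields of conductor $q_1q_2q_3q_4$, and the following applies to all of them.

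\begin{thm}[\ref{thm:tower}]\label{intro:main}
Let $K$ be a cyclic cubic field of conductor $q_1q_2q_3q_4$, and suppose that $\Delta=-1$.
\begin{enumerate}
\item If $\ell$ is not pentagonal, then the $3$-class field tower of $K$ is finite, of length two. More precisely
\[
\Cl_3(K)\cong(\Z/3)^3,\qquad \Cl_3(K^1)\cong(\Z/3)^6,\qquad \Cl_3(K^2)=0 .
\]
\item If $\ell$ is pentagonal, then $\Gal(K^\infty/K)$ is $3$-adic analytic.
\end{enumerate}
\end{thm}

The hypotheses of (1) are checked for $S=\{7,13,31,61\}$ in \ref{ex}, and Chebotarev's theorem provides infinitely many further sets $S$. This answers \ref{problem}.

\begin{cor}[\ref{cor:threshold}]
Infinitely many cyclic cubic fields with four ramified primes have a finite $3$-class field tower, including those of conductor $172081=7\cdot13\cdot31\cdot61$. Consequently $t_0=5$.
\end{cor}

We do not classify all towers with $t=4$. In case (2) of \ref{intro:main} finiteness is predicted by the unramified Fontaine--Mazur conjecture \cite[Conjecture 5b]{FM}, but we do not prove it, and the theorem says nothing when $\Delta\neq-1$.

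\subsection{The Method}
The arithmetic input is Koch's presentation of the maximal pro-$3$ extension of $\Q$ unramified outside $S$ \cite{Koch}. It shows that $\Gal(K^\infty/\Q)$ is generated by four elements $x_i$ of order three, subject to four relations $[x_i,y_i]=1$. Following Labute \cite{Labute}, we study these relations through their leading terms in a graded Lie algebra. Systems of four quadratic relations in four generators were classified by Bush and Labute \cite{BL}, in order to decide when the group without the relations $x_i^3=1$ is mild. We need only one of the normal forms, and derive it directly in \S\ref{sec:normal}.

When $\Delta=-1$ the quadratic relations define the free Lie algebra on two generators over $\F_9$. This grows exponentially, so they cannot by themselves give finiteness. The new point is that the relations $x_i^3=1$ reappear in degree four of the lower central series. There they give three $\F_9$-linear conditions on a space of dimension three, and in \ref{lem:conic} we show that these are independent unless $\ell$ is pentagonal.

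\subsection{Notation and Conventions}
\begin{enumerate}
\item Groups and presentations are pro-$3$, and subgroups are closed.
\item We write $g^h=h^{-1}gh$ and $[g,h]=g^{-1}g^h$. Both in groups and in Lie algebras, $[u,v,w]$ means $[[u,v],w]$.
\item The lower central series of a group $\Gamma$ is $\Gamma=\gamma_1\supseteq\gamma_2\supseteq\cdots$. Its graded Lie ring is $L=\bigoplus L_n$, where $L_n=\gamma_n/\gamma_{n+1}$. It is generated by $L_1$.
\item The Zassenhaus series is $D_n(\Gamma)=\prod_{i3^j\geq n}\gamma_i^{3^j}$, as in \cite[Chapter 11]{DDMS}.
\end{enumerate}

%------------------------------------------------------------------
\section{The Tower Group}\label{sec:group}

This section converts the problem into one about presentations. For use in Appendix~\ref{app}, the set $S=\{q_1,\dots,q_t\}$ of primes ramified in $K$ is here allowed to have any size, and to contain $3$.

\subsection{Koch's Presentation}
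Let $G_S$ be the Galois group of the maximal pro-$3$ extension of $\Q$ unramified outside $S$. For each $i$, the Galois group $G_i$ of the maximal pro-$3$ extension of $\Q_{q_i}$ is generated by a Frobenius lift $\sigma_i$ and an element $\tau_i$ of the inertia subgroup. A choice of place above $q_i$ gives a map $G_i\to G_S$, and we use the same letters for the images.

\begin{thm}[{Koch \cite[\S11.4]{Koch}}]\label{thm:Koch}
The elements $\tau_1,\dots,\tau_t$ minimally generate $G_S$. When each $\sigma_i$ is written as a pro-$3$ word in them, the relations
\[
\sigma_i\tau_i\sigma_i^{-1}=\tau_i^{\,q_i}\qquad(q_i\neq3)
\]
are defining relations for $G_S$.
\end{thm}

\subsection{Bounding the Ramification}
The field $K^\infty$ is the maximal unramified pro-$3$ extension of $K$. It is therefore Galois over $\Q$, and its Galois group is a quotient of $G_S$.

\begin{prop}\label{prop:presentation}
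There are elements $y_1,\dots,y_t$ of the free pro-$3$ group $F$ on $x_1,\dots,x_t$ such that $\Gal(K^\infty/\Q)$ is isomorphic to
\begin{equation}\label{eq:Gamma}
\Gamma=\big\langle\, x_1,\dots,x_t \bigm| x_i^3,\ [x_i,y_i]\quad(1\leq i\leq t)\,\big\rangle .
\end{equation}
If $t=4$ and $3\notin S$, they can be chosen so that $y_i\equiv\prod_{j\neq i}x_j^{\ell_{ij}}$ modulo $F^3[F,F]$.
\end{prop}

\begin{proof}
Let $E_i$ be the compositum of the completion of $K$ at $q_i$ with the unramified $\Z_3$-extension of $\Q_{q_i}$. Then $\Gal(E_i/\Q_{q_i})\cong\Z/3\times\Z_3$, with inertia subgroup $\Z/3$, so $\tau_i^3$ and $[\tau_i,\sigma_i]$ act trivially on $E_i$. The quotient of $G_i$ by the normal closure of these two elements is also a quotient of $\Z/3\times\Z_3$. Hence they normally generate the kernel of $G_i\to\Gal(E_i/\Q_{q_i})$.

A Galois pro-$3$ extension of $\Q$ that contains $K$ and is unramified outside $S$ is unramified over $K$ if and only if its completion at $q_i$ lies in $E_i$ for every $i$. Thus $\Gal(K^\infty/\Q)$ is obtained from $G_S$ by imposing $\tau_i^3=[\tau_i,\sigma_i]=1$ for all $i$. These imply the relations in \ref{thm:Koch}, since $q_i\equiv1\pmod3$ whenever $q_i\neq3$. This gives \eqref{eq:Gamma}, with $x_i\mapsto\tau_i$ and $y_i\mapsto\sigma_i$.

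For the last statement, $F/F^3[F,F]$ is the Galois group of the compositum of the cubic subfields $k_j\subset\Q(\zeta_{q_j})$. Choose $\tau_j$ to act on $k_j$ as $\zeta_{q_j}\mapsto\zeta_{q_j}^{g_j}$ does. It acts trivially on the other three fields. For $j\neq i$ the element $\sigma_i$ acts on $k_j$ as $\zeta_{q_j}\mapsto\zeta_{q_j}^{q_i}$, that is, as $\tau_j^{\ell_{ij}}$. After multiplying $\sigma_i$ by a power of $\tau_i$, it acts trivially on $k_i$.
\end{proof}

%------------------------------------------------------------------
\section{A Normal Form for the Quadratic Relations}\label{sec:normal}

This section is linear algebra. Let $V=\F_3^4$ with basis $e_1,\dots,e_4$, let $\ell$ be a linking matrix, and set
\[
f_i=\sum_{j\neq i}\ell_{ij}e_j,\qquad \Pi_i=\F_3e_i+\F_3f_i,\qquad r_i=e_i\wedge f_i\in{\textstyle\bigwedge^2_{\F_3}}V .
\]
The $r_i$ will be the leading terms of the relations $[x_i,y_i]$. We assume throughout that $\Delta=-1$.

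\subsection{The Field of Nine Elements}

\begin{prop}\label{prop:F9}
There is a structure of $\F_9$-vector space on $V$ with the following properties.
\begin{enumerate}
\item The $\Pi_i$ are four distinct $\F_9$-lines, whose cross-ratio does not lie in $\F_3$.
\item The $r_i$ form a basis of the kernel of $\bigwedge^2_{\F_3}V\to\bigwedge^2_{\F_9}V$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $r_i\wedge r_j=p_{ij}\,e_1\wedge e_2\wedge e_3\wedge e_4$. The matrix $(p_{ij})$ is symmetric with zero diagonal. For $i<j$ we have $p_{ij}=m_{ij}$ when $ij$ is $13$ or $24$, and $p_{ij}=-m_{ij}$ otherwise. Hence $p_{12}p_{34}$, $p_{13}p_{24}$, $p_{14}p_{23}$ are the numbers $a,b,c$ of \eqref{eq:Delta}, and expanding gives
\begin{equation}\label{eq:Gram}
\det(p_{ij})=(a-b-c)^2-4bc=\Delta=-1 .
\end{equation}
In particular the $r_i$ are linearly independent. If $abc=0$ then $\Delta$ would be a square, so $p_{ij}\neq0$ for all $i\neq j$. This says that the $\Pi_i$ are pairwise complementary planes. We may therefore write $V=W\oplus W$ in such a way that
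\[
\Pi_1=W\oplus0,\quad \Pi_2=0\oplus W,\quad \Pi_3=\{(w,w)\},\quad \Pi_4=\{(w,\lambda w)\}
\]
for some $\lambda\in\mathrm{GL}(W)$.

A basis of $W$ gives a basis of $V$ and of each $\Pi_i$. Computing with these bases changes the $r_i$ and the volume form only by signs, which does not affect $\det(p_{ij})$. It gives
\[
p_{12}=p_{13}=p_{23}=p_{24}=1,\qquad p_{14}=\det\lambda,\qquad p_{34}=\det(\lambda-1).
\]
Substituting into \eqref{eq:Gram} shows that $(\tr\lambda)^2-4\det\lambda=-1$. This is not a square in $\F_3$, so $\F_3[\lambda]\cong\F_9$. Let this field act diagonally on $W\oplus W$. The $\Pi_i$ are then the $\F_9$-lines of slopes $0,\infty,1,\lambda$, which proves (1). It follows that each $r_i$ lies in the kernel in (2), and this kernel has dimension $6-2=4$.
\end{proof}

Let $\ff=\bigoplus\ff_n$ be the free Lie algebra over $\F_9$ on the two-dimensional space $V$. If $\omega$ is a basis of $\ff_2$, then there are $\F_9$-linear isomorphisms
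\begin{equation}\label{eq:free}
V\xrightarrow{\ \sim\ }\ff_3,\quad u\mapsto[\omega,u],
\qquad\qquad
\Sym^2_{\F_9}V\xrightarrow{\ \sim\ }\ff_4,\quad uv\mapsto[\omega,u,v].
\end{equation}
The second map is well defined because $[\ff_2,\ff_2]=0$.

\begin{cor}\label{cor:free}
Let $\fq$ be the Lie algebra over $\F_3$ generated by $V$, with relations $[e_i,f_i]=0$ for $1\leq i\leq4$. Then the identity of $V$ extends to an isomorphism $\fq\to\ff$ of graded Lie algebras over $\F_3$.
\end{cor}

\begin{proof}
The map exists by \ref{prop:F9}(2). It is surjective, since a scalar in front of an iterated bracket can be moved onto one of its entries. It remains to compare dimensions.

Write $V\otimes_{\F_3}\F_9=U\oplus U'$, where $U$ and $U'$ are the two eigenspaces of $\lambda$, each of dimension two. By \ref{prop:F9}(2) the span of the $r_i$ contains $\lambda u\wedge v-u\wedge\lambda v$ for all $u,v$. After extending scalars it therefore contains $U\wedge U'$, and equality holds because both have dimension four. So $\fq\otimes_{\F_3}\F_9$ is generated by $U$ and $U'$ subject only to $[U,U']=0$. It is thus the direct product of the free Lie algebras on $U$ and $U'$, and
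$\dim_{\F_3}\fq_n=2\dim_{\F_9}\ff_n=\dim_{\F_3}\ff_n$ for all $n$.
\end{proof}

\subsection{Four Vectors on a Conic}
So far only the planes $\Pi_i$ have been used. The next result also depends on the position of $e_i$ within $\Pi_i$.

\begin{lemma}\label{lem:conic}
The following statements hold in $\Sym^2_{\F_9}V$, with spans taken over $\F_9$.
\begin{enumerate}
\item The elements $e_1^2,\dots,e_4^2$ span.
\item If $\ell$ is not pentagonal, then the three differences $e_i^2-e_1^2$ span.
\end{enumerate}
\end{lemma}

\begin{proof}
Linear functionals on $\Sym^2_{\F_9}V$ are quadratic forms on $V$. A nonzero binary quadratic form vanishes on at most two lines, so (1) follows from \ref{prop:F9}(1).

Suppose that the differences do not span. Then some nonzero quadratic form $Q$ takes the same value on all four $e_i$. This value is nonzero by (1), so we may assume that $Q(e_i)=1$. There are three cases.

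If $Q$ has rank one, then $Q=\phi^2$ for a linear form $\phi$, and $\phi(e_i)=\pm1$. As the $e_i$ span $V$ over $\F_3$, this gives $\phi(V)=\F_3$, which is impossible for an $\F_9$-linear form.

If $Q$ is nondegenerate and isotropic, choose coordinates in which $Q=XY$. Then $e_i=(s_i^{-1},s_i)$ for some $s_i\in\F_9^\times$. The slopes $s_i^2$ are distinct, so they are the four nonzero squares $\pm1,\pm\sqrt{-1}$. In characteristic three their cross-ratio is $-1$ in any order, contrary to \ref{prop:F9}(1).

Hence $Q$ is anisotropic, and we may identify $V$ with $\F_{81}$ so that $Q$ is the norm $v\mapsto v^{10}$. Let $\zeta\in\F_{81}$ be a primitive fifth root of unity. The $e_i$ are, up to sign, four distinct powers of $\zeta$. After multiplying the identification by a power of $\zeta$, renumbering, and changing the signs of some $e_i$, we have $e_i=\zeta^i$. These operations replace $\ell$ by an equivalent matrix. The element $\eta=\zeta+\zeta^{-1}$ satisfies $\eta^2+\eta=1$, so it lies in $\F_9\setminus\F_3$, and $\Pi_i$ is spanned by $e_i$ and $\eta e_i$. Since $1=-(e_1+e_2+e_3+e_4)$,
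\begin{align*}
\eta e_1&=-e_1-e_3-e_4, & \eta e_2&=e_1+e_3,\\
\eta e_3&=e_2+e_4, & \eta e_4&=-e_1-e_2-e_4 .
\end{align*}
Now $f_i\equiv\pm\eta e_i$ modulo $\F_3e_i$, so up to the signs of its rows $\ell$ is the matrix \eqref{eq:pentagon}.
\end{proof}

%------------------------------------------------------------------
\section{The Lower Central Series}\label{sec:lcs}

This section proves the group-theoretic form of \ref{intro:main}. The effect of the relations $x_i^3=1$ in degree four is computed in \S\ref{sec:cubes}, and is combined with the normal form in \S\ref{sec:collapse}.

\subsection{Cubes of Commutators}\label{sec:cubes}
The following is a standard kind of commutator calculation. What matters is that the map $\theta$ does not depend on $i$.

\begin{lemma}\label{lem:cube}
Let $\Gamma$ be a pro-$3$ group generated by $x_1,\dots,x_t$, where $x_i^3=1$, and let $e_i\in L_1$ be the class of $x_i$.
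\begin{enumerate}
\item $L$ is a Lie algebra over $\F_3$.
\item $\gamma_2^3\subseteq\gamma_4$, and cubing induces an additive map $\theta\colon L_2\to L_4$.
\item $\theta(\xi)=-[\xi,e_i,e_i]$ for every $i$ and every $\xi\in[L_1,e_i]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) holds because $3L_1=0$ and $L_1$ generates $L$. For the rest we may assume that $\gamma_5=1$. Then $\gamma_3$ is central in $\gamma_2$, and $\gamma_4^3=1$ by (1).

Let $x=x_i$ and $g\in\Gamma$, and put $u=[g,x]$, $v=[u,x]$ and $w=[v,x]$. Then $u^x=uv$ and $u^{x^2}=uv^2w$. As $u,v,w$ commute with each other,
\begin{equation}\label{eq:cube}
1=[g,x^3]=u\,u^x\,u^{x^2}=u^3v^3w .
\end{equation}
First take $g\in\gamma_2$. Then $v\in\gamma_4$ and $w=1$, so $u^3=1$. These elements $u$, together with $\gamma_4$, generate the abelian group $\gamma_3$. Hence $\gamma_3^3=1$.

For arbitrary $g$ we have $v\in\gamma_3$, so \eqref{eq:cube} now reads
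\begin{equation}\label{eq:cube2}
[g,x]^3=[g,x,x,x]^{-1}.
\end{equation}
The group $\gamma_2$ has class at most two, so $(hk)^3=h^3k^3[k,h]^3=h^3k^3$ for $h,k\in\gamma_2$. Cubing is therefore a homomorphism on $\gamma_2$, and it is trivial on $\gamma_3$. The elements $[g,x_i]$ generate $\gamma_2$ modulo $\gamma_3$, so (2) and (3) both follow from \eqref{eq:cube2}.
\end{proof}

\subsection{Vanishing in Degree Four}\label{sec:collapse}

\begin{thm}\label{thm:group}
Let $\Gamma$ be given by \eqref{eq:Gamma} with $t=4$, where $y_i\equiv\prod_{j\neq i}x_j^{\ell_{ij}}$ modulo $F^3[F,F]$. Suppose that $\Delta=-1$.
\begin{enumerate}
\item $\Gamma$ is $3$-adic analytic.
\item If $\ell$ is not pentagonal, then $\gamma_4=1$ and $L\cong\ff/\ff_{\geq4}$. In particular $|\Gamma|=3^{10}$, and furthermore $\gamma_2\cong(\Z/3)^6$.
\end{enumerate}
\end{thm}

\begin{proof}
We have $L_1=V$, and the relation $[x_i,y_i]=1$ gives $[e_i,f_i]=0$ in $L_2$. By \ref{lem:cube}(1) and \ref{cor:free} there is a surjection
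\[
\pi\colon\ff\to L
\]
of graded Lie algebras over $\F_3$. Since $V$ has dimension two over $\F_9$, we have $[V,e_i]=\ff_2$ for each $i$. Thus \ref{lem:cube}(3) applies to every element of $L_2$, whichever $i$ is chosen:
\begin{equation}\label{eq:key}
\pi\big(\mu\,[\omega,e_i,e_i]\big)=-\theta\big(\pi(\mu\omega)\big)
\qquad\text{for all }\mu\in\F_9\text{ and }1\leq i\leq4 .
\end{equation}

\noindent
(1) By \eqref{eq:free} and \ref{lem:conic}(1), the elements $\mu[\omega,e_i,e_i]$ span $\ff_4$ over $\F_3$. So \eqref{eq:key} gives $L_4=\theta(L_2)$, that is, $\gamma_4=\gamma_2^3\gamma_5$. It follows that
\[
D_4(\Gamma)=\gamma_4\gamma_2^3\gamma_1^9=\gamma_5\gamma_2^3\gamma_1^9=D_5(\Gamma).
\]
By a criterion of Lazard, a finitely generated pro-$p$ group with $D_n=D_{n+1}$ for some $n$ has finite rank \cite[Theorem 11.4]{DDMS}, and hence is $p$-adic analytic \cite[Chapter 8]{DDMS}.

\noindent
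(2) The right-hand side of \eqref{eq:key} is independent of $i$, so $\pi$ kills
\[
\mu\big([\omega,e_i,e_i]-[\omega,e_1,e_1]\big)
\]
for all $\mu\in\F_9$ and all $i$. By \eqref{eq:free} and \ref{lem:conic}(2) these elements span $\ff_4$ over $\F_3$. Hence $L_4=0$. This means that $\gamma_4=\gamma_5$, so $\gamma_4=\bigcap_n\gamma_n=1$. The dimensions of $\ff_1,\ff_2,\ff_3$ over $\F_3$ are $4,2,4$, so $|\Gamma|\leq3^{10}$, with equality if and only if $\pi$ is injective in degrees at most three.

For the reverse inequality, consider $\bar F=F/D_4(F)$. The Zassenhaus factors of $F$ form the free restricted Lie algebra on four generators over $\F_3$, whose first three graded pieces have dimensions $4$, $6$ and $20+4$. Thus $|\bar F|=3^{34}$. The subgroup $D_2(\bar F)$ is elementary abelian, and $D_3(\bar F)$ is central. The normal closure in $\bar F$ of the relators of $\Gamma$ is therefore generated, as a subgroup of $D_2(\bar F)$, by the $4+4+16$ elements
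\[
x_i^3,\qquad [x_i,y_i],\qquad [x_i,y_i,x_j].
\]
It has order at most $3^{24}$, so $|\Gamma|\geq3^{10}$, and $L\cong\ff/\ff_{\geq4}$.

Finally $[\gamma_2,\gamma_2]\subseteq\gamma_4=1$, and $\gamma_2^3=1$ by \ref{lem:cube}(2). So $\gamma_2$ is elementary abelian, of order $3^{2+4}$.
\end{proof}

\begin{remark}
The proof uses the $y_i$ only modulo $F^3[F,F]$. This is why no arithmetic information beyond the cubic residue symbols is required.
\end{remark}

%------------------------------------------------------------------
\section{Arithmetic Corollaries}\label{sec:arith}

We now return to number fields. The tower is described in \S\ref{sec:towers}, and sets of primes satisfying the hypotheses are produced in \S\ref{sec:examples}.

\subsection{The Class Groups in the Tower}\label{sec:towers}

\begin{thm}\label{thm:tower}
Let $K$ be a cyclic cubic field of conductor $q_1q_2q_3q_4$, and suppose that $\Delta=-1$. Then $\Gal(K^\infty/K)$ is $3$-adic analytic. If $\ell$ is not pentagonal, then $K^\infty=K^2$ has degree $3^{10}$ over $\Q$, and
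\[
\Cl_3(K)\cong(\Z/3)^3,\qquad \Cl_3(K^1)\cong(\Z/3)^6,\qquad \Cl_3(K^2)=0 .
\]
\end{thm}

\begin{proof}
By \ref{prop:presentation}, the group $\Gamma=\Gal(K^\infty/\Q)$ satisfies the hypotheses of \ref{thm:group}. The subgroup $G=\Gal(K^\infty/K)$ has index three, so it is analytic.

Suppose that $\ell$ is not pentagonal, so that $L\cong\ff/\ff_{\geq4}$. The group $G$ contains $\gamma_2$, and $H=G/\gamma_2$ is a three-dimensional $\F_3$-subspace of $V$. It contains the $\F_9$-line $H\cap\sqrt{-1}\,H$ together with a vector outside that line. Hence $[H,H]=L_2$ and $[L_2,H]=L_3$, which gives $[G,G]=\gamma_2$. By \ref{thm:group}(2) the factors of the derived series of $G$ are $H\cong(\Z/3)^3$, then $\gamma_2\cong(\Z/3)^6$, then $0$. By class field theory these are the $3$-class groups of $K$, $K^1$ and $K^2$.
\end{proof}

\subsection{Examples and the Threshold}\label{sec:examples}

\begin{example}\label{ex}
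Take $(q_1,q_2,q_3,q_4)=(7,13,31,61)$, with primitive roots $3,2,3,2$. The residues, and the resulting linking matrix, are as follows.
\[
\begin{array}{ccccc}
\toprule
 & \bmod 7 & \bmod 13 & \bmod 31 & \bmod 61\\
\midrule
7 & \cdot & 2^{11} & 3^{28} & 2^{49}\\
13 & 3^{3} & \cdot & 3^{11} & 2^{40}\\
31 & 3^{1} & 2^{9} & \cdot & 2^{59}\\
61 & 3^{5} & 2^{8} & 3^{15} & \cdot\\
\bottomrule
\end{array}
\qquad\quad
\ell=\begin{pmatrix}
\cdot&2&1&1\\
0&\cdot&2&1\\
1&0&\cdot&2\\
2&2&0&\cdot
\end{pmatrix}
\]
Here $m_{13}=m_{14}=1$ and the other four minors equal $-1$. Thus $(a,b,c)=(1,-1,-1)$ and $\Delta=-1$. The matrix has three zero entries whereas a pentagonal matrix has four, so \ref{thm:tower} shows that the tower is finite.
\end{example}

\begin{cor}\label{cor:threshold}
For a set of primes $q$ of positive density, which contains $61$, every cyclic cubic field of conductor $7\cdot13\cdot31\cdot q$ has a finite $3$-class field tower. The answer to \textnormal{\ref{problem}} is $t_0=5$.
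\end{cor}

\begin{proof}
Let $k=\Q(\zeta_3)$. Let $M_+$ be the compositum of $k$ with the cyclic cubic fields of conductors $7$, $13$ and $31$, and let $M_-=k(\sqrt[3]{7},\sqrt[3]{13},\sqrt[3]{31})$. Both have Galois group $(\Z/3)^3$ over $k$. The nontrivial element of $\Gal(k/\Q)$ acts on $\Gal(M_\pm/k)$ by $\pm1$, so $M_+$ and $M_-$ are linearly disjoint over $k$.

Let $q_4=q$ be a prime congruent to $1$ modulo $3$, other than $7,13,31$, and let $\mathfrak p$ be a prime of $k$ above it. The Frobenius of $\mathfrak p$ in $\Gal(M_+/k)$ determines the last row of $\ell$. Its Frobenius in $\Gal(M_-/k)$ is given by the cubic residue symbols of $7,13,31$ modulo $\mathfrak p$, and so determines the last column up to an overall sign. By Chebotarev's theorem, for a set of $q$ of positive density there is such a $\mathfrak p$ with the same Frobenius in $M_+M_-$ as a fixed prime above $61$. For these $q$ the linking matrix is equivalent to that of \ref{ex}, and \ref{thm:tower} applies.

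This proves that $t_0\geq5$. The inequality $t_0\leq5$ is \ref{prop:presentation} together with \ref{prop:five}.
\end{proof}

\begin{remark}\label{rem:infinite}
Some condition on the four primes is necessary. If each is a cube modulo the other three, then $y_i\in D_2(F)$, so all eight relators in \eqref{eq:Gamma} lie in $D_3(F)$. The polynomial $1-4z+8z^3$ is negative at $z=2/5$, and the tower is infinite by the Golod--Shafarevich theorem \cite[\S7.7]{Koch}.
\end{remark}

%------------------------------------------------------------------
\appendix
\section{Five Ramified Primes}\label{app}

The bound $t_0\leq5$ is not new \cite{Maire}, and a short proof is included only to make \ref{cor:threshold} self-contained. The usual Golod--Shafarevich polynomial of \eqref{eq:Gamma} for $t=5$ is $1-5z+5z^2+5z^3$, which is positive on $(0,1)$, so one must also use identities among the relations. For Jacobi algebras this device appears in the work of Iyudu--Shkarin \cite{IS}, and in the power series setting in \cite[Appendix A]{BW}, where the identity is the Euler relation. Here the identities come from the orders of the $x_i$.

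\begin{prop}\label{prop:five}
If $t\geq5$, then the group \eqref{eq:Gamma} is infinite, for any choice of the $y_i$.
\end{prop}

\begin{proof}
Suppose that $\Gamma$ is finite. Let $\Lambda=\F_3[\Gamma]$, with augmentation ideal $I$, and put $X_i=x_i-1$, so that $X_i^3=0$. For a finitely generated left $\Lambda$-module $N$ write
\[
h_N(z)=\sum_{n\geq0}\dim(I^nN/I^{n+1}N)\,z^n .
\]
Let $\varepsilon_1,\dots,\varepsilon_t$ be the basis of $\Lambda^t$, and let $\delta\colon F\to\Lambda^t$ be the continuous map with $\delta(x_i)=\varepsilon_i$ and $\delta(gh)=\delta(g)+g\delta(h)$. The kernel of the surjection $\Lambda^t\to I$ sending $\varepsilon_i\mapsto X_i$ is generated by the images under $\delta$ of a set of defining relators \cite[\S7.7]{Koch}. These images are
\[
\delta(x_i^3)=X_i^2\varepsilon_i
\qquad\text{and}\qquad
\rho_i=\delta(x_iy_ix_i^{-1}y_i^{-1})=(1-y_i)\varepsilon_i+X_i\delta(y_i).
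\]
Set $M=\bigoplus_i(\Lambda/\Lambda X_i^2)\varepsilon_i$. Since $y_i$ commutes with $X_i$ in $\Lambda$, we have $X_i^2\rho_i=0$ in $M$. So $\varepsilon_i\mapsto\rho_i$ defines the first map in an exact sequence
\[
M\longrightarrow M\longrightarrow I\longrightarrow0,
\]
and the image of this map lies in $IM$. After tensoring with $\Lambda/I^n$, the first map factors through $M/I^{n-1}M$. Hence
\[
\dim(I/I^{n+1})\geq\dim(I^{n-1}M/I^nM)\qquad\text{for all }n\geq1 .
\]
Multiplying by $z^n$ and summing gives, for $0<z<1$,
\begin{equation}\label{eq:GS}
h_\Lambda(z)-1\ \geq\ z(1-z)\,h_M(z).
\end{equation}

The associated graded algebra of $\Lambda$ is the restricted enveloping algebra of $\bigoplus D_n(\Gamma)/D_{n+1}(\Gamma)$, by Jennings and Quillen \cite{Jennings,Quillen}. Thus if $g_1,\dots,g_m\in\Gamma$ lift a homogeneous basis of the latter, in any order, then the products $\prod_j(g_j-1)^{a_j}$ with $0\leq a_j\leq2$ and total degree at least $n$ form a basis of $I^n$. As $\Gamma/D_2(\Gamma)\cong(\Z/3)^t$, we can take $g_m=x_i$, of degree one. Since $X_i^3=0$, the left ideal $\Lambda X_i^2$ is then spanned by the products with $a_m=2$. It follows that
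\[
h_M(z)=t\cdot\frac{1+z}{1+z+z^2}\cdot h_\Lambda(z).
\]
Substituting into \eqref{eq:GS} shows that $t\,z(1-z^2)<1+z+z^2$. At $z=2/5$ this reads $14t<65$, so $t\leq4$.
\end{proof}

%------------------------------------------------------------------
\end{document}
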